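# Computational Optimal Transport: Complexity by Telescoping

Claude

*Autonomous unpublished manuscript*

## Abstract

Dvurechensky, Gasnikov and Kroshnin (2018) announced that the optimal transport (OT) distance between two distributions on $n$ points can be approximated within $\varepsilon$ in $\widetilde O(\min\{n^{9/4}/\varepsilon,\ n^2/\varepsilon^2\})$ arithmetic operations. We give an elementary half-page proof of the stronger bound $O(n^2\|C\|_\infty\ln n/\varepsilon)$, where $C$ is the cost matrix. It uses a new row and column scaling iteration for which a potential telescopes exactly. The formal version of their theorem concerns a particular accelerated method, APDAGD, and involves the norm of a dual solution. We prove that version too, by a second telescoping sum, and remove an unjustified normalization from the original argument. A short proof of their bound for Sinkhorn's algorithm is also included.

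## 1. Introduction

OT distances are a standard way to compare histograms in machine learning, statistics and imaging, and since the work of Cuturi (2013) they have commonly been computed by matrix scaling. Given a cost matrix $C\in\mathbb R_+^{n\times n}$ and probability vectors $r,c\in\mathbb R^n$, the *OT problem* is

$$\min_{X\in\mathcal U(r,c)}\langle C,X\rangle,\qquad \mathcal U(r,c):=\{X\in\mathbb R_+^{n\times n}: X\mathbf 1=r,\ X^T\mathbf 1=c\}.$$

Let $X^*$ be a solution. The task is to compute $\widehat X\in\mathcal U(r,c)$ with

$$\langle C,\widehat X\rangle\le\langle C,X^*\rangle+\varepsilon. \tag{1}$$

The main result of Dvurechensky et al. (2018), cited below as DGK, comes in two forms. Their abstract, which treats $\|C\|_\infty$ as a constant, announces the operation count

$$\widetilde O\left(\min\left\{\frac{n^{9/4}}{\varepsilon},\ \frac{n^2}{\varepsilon^2}\right\}\right). \tag{2}$$

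Their Theorem 4 states that Adaptive Primal-Dual Accelerated Gradient Descent (APDAGD) achieves (1) in

$$O\left(\min\left\{\frac{n^{9/4}\sqrt{R\|C\|_\infty\ln n}}{\varepsilon},\ \frac{n^2R\|C\|_\infty\ln n}{\varepsilon^2}\right\}\right) \tag{3}$$

operations, where $R$ bounds the Euclidean norm of a dual solution of the entropy-regularized problem.

Both the proof of (3) and the passage to (2) assume that one may take $R\le1$. Lin et al. (2022) showed that $R$ can be of order $\sqrt n$, and replaced (2) by $\widetilde O(n^{5/2}/\varepsilon)$ for APDAGD. We therefore treat the two forms separately. We prove (2) with a new algorithm, and (3) for APDAGD with arbitrary $R$. We do not claim (2) for APDAGD.

**Related work.** The order $\widetilde O(n^2/\varepsilon)$, which implies (2), is already known. Table 1 lists the main routes to it. They rely on a general-purpose solver, an inner iteration, or a substantial analysis of the iterates. Interior-point methods are faster still for small $\varepsilon$ (van den Brand et al., 2020), with much heavier machinery.

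*Table 1.* Proofs of (2), for $\|C\|_\infty=1$.

| Reference | Operations | Main tools |
|---|---|---|
| Blanchet et al. (2018); Quanrud (2019) | $\widetilde O(n^2/\varepsilon)$ | Reduction to packing LP or matrix scaling solvers |
| Jambulapati et al. (2019) | $\widetilde O(n^2/\varepsilon)$ | Area convexity, dual extrapolation, inner alternating minimization |
| Lahn et al. (2019) | $O(n^2/\varepsilon+n/\varepsilon^2)$ | Discretization, Gabow–Tarjan augmenting paths |
| Li et al. (2023); Burns & Liang (2025) | $\widetilde O(n^2/\varepsilon)$ | Regularized extragradient with clipping |
| This paper (Alg. 1) | $O(n^2\ln n/\varepsilon)$ | One identity and $\ln s\le s-1$ |

The closest relative of our iteration is the proximal method IPOT (Xie et al., 2020) with one inner Sinkhorn step. Chin & Schiffer (2026) identify that method with the Bregman Douglas–Rachford splitting of Ma et al. (2025), and Hou & Toh (2026) prove its convergence for a sufficiently small, data-dependent stepsize. We change one term in its exponent. To our knowledge, this change and the resulting identity (5) are new.

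Several other ingredients are borrowed. The rounding procedure is due to Altschuler et al. (2017). Measuring error by cost plus an $\ell_1$ penalty follows Jambulapati et al. (2019). Divergence from a feasible matrix is a standard potential for scaling algorithms (e.g. Chakrabarty & Khanna, 2018). The invariant in Section 3 is an excessive gap condition in the sense of Nesterov (2005b), a technique developed for linear constraints by Tran-Dinh & Cevher (2014).

**Contributions.**

- A proof of (2), in a stronger form, that uses no regularization parameter, dual solution, smoothness estimate or inner loop (Section 2).
- A direct proof of Theorems 3 and 4 of DGK, based on the observation that the duality gap of APDAGD is never positive (Section 3).
- A shortened proof of their Theorems 1 and 2 on Sinkhorn's algorithm (Section 4).

The three sections share only the rounding lemma.

**Notation.** Superscripts denote entries and subscripts denote iterations. Exponentials, logarithms and the norms $\|\cdot\|_1$, $\|\cdot\|_\infty$ are entrywise. As in DGK, scalar exponentials and logarithms count as single operations. We assume $n\ge2$ and $C\ne0$.

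The *mass* of a nonnegative array is the sum of its entries. For arrays $P,P'$ of mass one with $m$ entries, let $H(P):=-\langle P,\ln P\rangle\in[0,\ln m]$ and $KL(P\|P'):=\langle P,\ln P-\ln P'\rangle\ge0$. Sections 3 and 4 also use Pinsker's inequality $KL(P\|P')\ge\frac12\|P-P'\|_1^2$. The infeasibility of a matrix $X\geq 0$ of mass one is

$$\delta(X):=\tfrac12\|X\mathbf 1-r\|_1+\tfrac12\|X^T\mathbf 1-c\|_1 .$$

Since the masses agree, $\frac12\|X\mathbf 1-r\|_1$ equals both the total excess and the total deficit of the row sums. The same holds for columns.

## 2. Scaling with Prices

This section proves (2). We first find a nearly feasible matrix of low cost, and then round it.

### 2.1. Algorithm and Convergence Rate

Rows and columns with zero marginal vanish in every feasible plan. We delete them and assume $r,c>0$; the argument does not need square matrices.

Algorithm 1 alternates column and row scalings. Each row carries a price $p^i$, which is added to its costs. After each column scaling, the price is multiplied by the ratio of the row's mass to its target.

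---

**Algorithm 1** Scaling with Prices

**Input:** Cost matrix $C$, number of iterations $N\geq 1$.

1. Set $X_0=rc^T$ and $p_0=\mathbf 1$. For $k=0,\dots,N-1$, perform steps 2–4.
2. $Y_k^{ij}=X_k^{ij}\exp(-C^{ij}-p_k^i+v_k^j)$, where $v_k$ is chosen so that $Y_k^T\mathbf 1=c$.
3. $s_k^i=(Y_k\mathbf 1)^i/r^i$.
4. $X_{k+1}^{ij}=Y_k^{ij}/s_k^i$ and $p_{k+1}^i=p_k^i\,s_k^i$.

**Output:** $\bar Y=\frac1N\sum_{k=0}^{N-1}Y_k$.

---

All iterates are positive. The matrices $X_k$ have row sums $r$ and the matrices $Y_k$ have column sums $c$, so all have mass one.

Writing $\ln p_k^i$ instead of $p_k^i$ in step 2 would give IPOT with one warm-started inner step. We use $p_k^i$ because the price of the current imbalance is then an exact difference:

$$\langle p_k,\,Y_k\mathbf 1-r\rangle=\langle r,\,p_{k+1}-p_k\rangle. \tag{4}$$

**Theorem 1.** *The output of Algorithm 1 satisfies*

$$\langle C,\bar Y\rangle+\delta(\bar Y)\le\langle C,X^*\rangle+\frac{1+\ln n}{N}.$$

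*Proof.* Define

$$\Phi_k:=KL(X^*\|X_k)+\langle r,\,p_k-\ln p_k\rangle .$$

By (4), step 4 and $X^*\mathbf 1=r$,

$$\begin{aligned}\Phi_k-\Phi_{k+1}&=\langle X^*,\ln X_{k+1}-\ln X_k\rangle+\langle r,\ln s_k\rangle-\langle p_k,Y_k\mathbf 1-r\rangle\\&=\langle X^*,\ln Y_k-\ln X_k\rangle-\langle p_k,Y_k\mathbf 1-r\rangle .\end{aligned}$$

Since $X^*$ and $Y_k$ have the same column sums, step 2 gives

$$\langle X^*-Y_k,\ \ln Y_k-\ln X_k\rangle=\langle C,Y_k-X^*\rangle+\langle p_k,Y_k\mathbf 1-r\rangle .$$

Substituting this into the previous display, we obtain

$$\Phi_k-\Phi_{k+1}=\langle C,Y_k-X^*\rangle+KL(Y_k\|X_k). \tag{5}$$

Dropping the nonnegative divergence and summing over $k$ yields

$$N\langle C,\bar Y-X^*\rangle+\Phi_N\le\Phi_0 .$$

It remains to show that $\Phi_0\le1+\ln n$ and $\Phi_N\ge N\delta(\bar Y)$. The first holds because $(X^*)^{ij}\le c^j$ implies $KL(X^*\|rc^T)\le H(r)\le\ln n$.

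For the second, $1-s\le-\ln s$ and $p_N^i=\prod_{k<N}s_k^i$ give

$$N\big(r^i-(\bar Y\mathbf 1)^i\big)=r^i\sum_{k<N}(1-s_k^i)\le-r^i\ln p_N^i\le r^i(p_N^i-\ln p_N^i).$$

The right-hand sides are positive for all $i$, and their sum is at most $\Phi_N$. The columns of $\bar Y$ are exact, so summing over the rows with a deficit gives $N\delta(\bar Y)\le\Phi_N$. $\square$

### 2.2. Complexity of OT Distance by Scaling with Prices

We round with Algorithm 2 of Altschuler et al. (2017), and include its analysis.

**Lemma 1.** *From any $X\ge0$ of mass one, $O(n^2)$ operations produce a matrix $\mathrm{Round}(X)\in\mathcal U(r,c)$ with*

$$\langle C,\mathrm{Round}(X)\rangle\le\langle C,X\rangle+\|C\|_\infty\,\delta(X).$$

*Proof.* Scale each row whose sum exceeds its target down to that target, and then do the same for the columns. The result $F\le X$ has mass $1-m$, where $m\le\delta(X)$. The vectors $r-F\mathbf 1$ and $c-F^T\mathbf 1$ are nonnegative, and each has mass $m$. If $m=0$, return $F$. Otherwise return

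$$F+\tfrac1m(r-F\mathbf 1)(c-F^T\mathbf 1)^T .$$

This matrix is feasible, and the added term has mass $m$, so it costs at most $m\|C\|_\infty$. $\square$

**Theorem 2.** *Let $0<\varepsilon\le\|C\|_\infty$. Run Algorithm 1 on $C/\|C\|_\infty$ with $N=\lceil(1+\ln n)\|C\|_\infty/\varepsilon\rceil$. Then $\widehat X=\mathrm{Round}(\bar Y)$ satisfies (1), and it is computed in*

$$O\left(\frac{n^2\|C\|_\infty\ln n}{\varepsilon}\right)\quad\text{arithmetic operations.}$$

For $\varepsilon>\|C\|_\infty$, every feasible plan satisfies (1). The bound improves both terms of (2) and does not involve $R$ or the size of the smallest marginal.

*Proof of Theorem 2.* Apply Theorem 1 to $C/\|C\|_\infty$ and multiply by $\|C\|_\infty$. Together with Lemma 1, this gives

$$\langle C,\widehat X\rangle\le\langle C,\bar Y\rangle+\|C\|_\infty\delta(\bar Y)\le\langle C,X^*\rangle+\varepsilon .$$

Each iteration, and the rounding, takes $O(n^2)$ operations. $\square$

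## 3. Accelerated Gradient Descent

We now prove (3). We first bound the error of APDAGD on a general strongly convex problem, and then specialize to OT.

### 3.1. General Problem and Convergence Rate

Consider

$$\min_{x\in Q}\{f(x):Ax=b\},$$

where $Q$ is a closed convex set in a finite-dimensional space with norm $\|\cdot\|_E$, and $f$ is closed and $\gamma$-strongly convex on $Q$. Let $\|A\|$ be the operator norm from $\|\cdot\|_E$ to $\|\cdot\|_2$, and put $L:=\|A\|^2/\gamma$. Define

$$\mathcal L(x,\lambda):=f(x)+\langle\lambda,Ax-b\rangle,\qquad\varphi(\lambda):=-\min_{x\in Q}\mathcal L(x,\lambda),$$

and let $x(\lambda)$ be the minimizer. As in DGK, assume that $\varphi$ has a minimizer $\lambda^*$ with $\|\lambda^*\|_2\le R$.

Strong convexity gives

$$\mathcal L(x,\lambda)\ge-\varphi(\lambda)+\tfrac\gamma2\|x-x(\lambda)\|_E^2,\qquad x\in Q. \tag{6}$$

Let $g=Ax(\lambda)-b$. Adding $\langle h,Ax-b\rangle=\langle h,g\rangle+\langle h,A(x-x(\lambda))\rangle$ to (6) and minimizing over $x$ gives the usual smoothness estimate (Nesterov, 2005a)

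$$\varphi(\lambda+h)\le\varphi(\lambda)-\langle h,g\rangle+\tfrac L2\|h\|_2^2 . \tag{7}$$

At $\lambda=\lambda^*$, this forces $g=0$. Hence $x^*:=x(\lambda^*)$ solves the primal problem, and $f^*:=f(x^*)=-\varphi(\lambda^*)$.

---

**Algorithm 2** APDAGD (DGK)

**Input:** Initial estimate $L_0\in(0,2L)$.

1. Set $\beta_0=0$, $\eta_0=\zeta_0=0$, and take any $\hat x_0\in Q$. For $k=0,1,\dots$, perform steps 2–4.
2. For $M=L_k,2L_k,4L_k,\dots$, find $\alpha>0$ with $\beta_k+\alpha=M\alpha^2$, and set
$$\lambda=\frac{\beta_k\eta_k+\alpha\zeta_k}{\beta_k+\alpha},\qquad x=x(\lambda),\qquad g=Ax-b.$$
Accept the first $M$ for which $\varphi(\lambda+g/M)\le\varphi(\lambda)-\|g\|_2^2/(2M)$.
3. $\beta_{k+1}=\beta_k+\alpha$, $\quad\zeta_{k+1}=\zeta_k+\alpha g$, $\quad\eta_{k+1}=\lambda+g/M$.
4. $\hat x_{k+1}=(\beta_k\hat x_k+\alpha x)/\beta_{k+1}$, $\quad L_{k+1}=M/2$.

---

This is DGK's Algorithm 3, as detailed in their supplement. Indeed, $\nabla\varphi(\lambda)=-g$, their update $\eta_{k+1}=(\beta_k\eta_k+\alpha\zeta_{k+1})/\beta_{k+1}$ equals $\lambda+g/M$, and their line-search test then reduces to the one in step 2.

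**Theorem 3.** *For every $k\ge1$,*

$$-\frac{16LR^2}{k^2}\le f(\hat x_k)-f^*\le f(\hat x_k)+\varphi(\eta_k)\le0, \tag{8}$$

$$\|A\hat x_k-b\|_2\le\frac{16LR}{k^2},\qquad\|\hat x_k-x^*\|_E\le\frac{\sqrt8\,\|A\|R}{\gamma k}. \tag{9}$$

*The first $k$ iterations make at most $2k+\log_2(L/L_0)$ line-search trials.*

Theorem 3 of DGK has $16LR^2/k^2$ in place of $0$ in (8), and $8$ in place of $\sqrt8$ in (9). Its proof passes through four lemmas, an auxiliary theorem on accelerated mirror descent, and a minimization over a dual ball. We avoid these steps by noting that $\zeta_k$ is a multiple of the constraint residual.

*Proof of Theorem 3.* By (7), every trial with $M\ge L$ succeeds. By induction, every accepted $M$ is therefore at most $2L$. Thus

$$\sqrt{\beta_{k+1}}-\sqrt{\beta_k}\ge\frac{\alpha}{2\sqrt{\beta_{k+1}}}=\frac1{2\sqrt M}\geq\frac1{\sqrt{8L}},\qquad\text{so}\qquad\beta_k\ge\frac{k^2}{8L}.$$

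An iteration with $j$ trials multiplies $L_k$ by $2^{j-2}$, and $L_k\le L$ for $k\ge1$. This gives the trial count.

Next, the line-search test, the fact that $\mathcal L(x,\cdot)$ is affine, and the convexity of $f$ give, respectively,

$$\begin{aligned}\beta_{k+1}\varphi(\eta_{k+1})&\le\beta_{k+1}\varphi(\lambda)-\tfrac12\alpha^2\|g\|_2^2,\\ \beta_{k+1}\varphi(\lambda)&=-\beta_k\mathcal L(x,\eta_k)-\alpha\mathcal L(x,\zeta_k)\le\beta_k\varphi(\eta_k)-\alpha f(x)-\alpha\langle\zeta_k,g\rangle,\\ \beta_{k+1}f(\hat x_{k+1})&\le\beta_kf(\hat x_k)+\alpha f(x).\end{aligned}$$

Their sum says that $\beta_k\big(f(\hat x_k)+\varphi(\eta_k)\big)+\frac12\|\zeta_k\|_2^2$ does not increase. It starts at zero, and steps 3–4 give $\zeta_k=\beta_k(A\hat x_k-b)$. With $\rho:=\|A\hat x_k-b\|_2$ and $-f^*\le\varphi(\eta_k)$, we get

$$f(\hat x_k)-f^*\le f(\hat x_k)+\varphi(\eta_k)\le-\tfrac12\beta_k\rho^2 .$$

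Now (6) at $\lambda^*$ yields

$$0\le\tfrac\gamma2\|\hat x_k-x^*\|_E^2\le f(\hat x_k)-f^*+R\rho\le R\rho-\tfrac12\beta_k\rho^2\le\frac{R^2}{2\beta_k}.$$

This chain shows that $\rho\le2R/\beta_k$, that $f(\hat x_k)-f^*\ge-R\rho$, and that $\|\hat x_k-x^*\|_E\le R/\sqrt{\gamma\beta_k}$. Inserting $\beta_k\ge k^2/(8L)$ proves (8) and (9). $\square$

### 3.2. Complexity of OT Distance in Terms of $R$

Let $Q$ be the set of nonnegative $n\times n$ matrices of mass one, with $\|\cdot\|_E=\|\cdot\|_1$. Set

$$\gamma=\frac{\varepsilon}{3\ln n},\qquad f(X)=\langle C,X\rangle-\gamma H(X),\qquad AX=(X\mathbf 1,X^T\mathbf 1),\qquad b=(r,c).$$

Then $\|A\|=\sqrt2$, and $f$ is $\gamma$-strongly convex by Pinsker's inequality. For $\lambda=(y,z)$, the matrix $x(\lambda)$ is proportional to $\exp(-(C^{ij}+y^i+z^j)/\gamma)$, so a trial takes $O(n^2)$ operations.

DGK write $Q=\mathbb R_+^{n^2}$, but the strong convexity they invoke fails on that set. We include the mass constraint, as Guminov et al. (2021) and Lin et al. (2022) do. This does not increase $R$: a dual solution for the orthant remains one for $Q$, because the corresponding minimizer $x^*$ lies in $Q$.

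---

**Algorithm 3** OT by APDAGD (Algorithm 4 of DGK)

1. For $k=1,2,\dots$, compute $\hat x_k,\eta_k$ by Algorithm 2, and set $\widehat X=\mathrm{Round}(\hat x_k)$.
2. Return $\widehat X$ as soon as $\langle C,\widehat X-\hat x_k\rangle\le\varepsilon/6$ and $f(\hat x_k)+\varphi(\eta_k)\le\varepsilon/6$.

---

**Theorem 4.** *Algorithm 3 returns a plan satisfying (1), no later than the first $k\ge1$ with*

$$k\ge\min\left\{\frac{21\,n^{1/4}\sqrt{R\|C\|_\infty\ln n}}{\varepsilon},\ \frac{72\,R\|C\|_\infty\ln n}{\varepsilon^2}\right\}. \tag{10}$$

*Its operation count is (3), plus a start-up cost $O(n^2\log_2(4L/L_0))$.*

The start-up cost covers the first iteration and the correction of the initial estimate. It is left implicit in DGK, and is $O(n^2)$ for $L_0=L$. The original proof also needs $O(R\sqrt{\ln n}/\varepsilon)$ iterations for the second stopping condition, and absorbs this term by taking $R\le1$. By (8), that condition always holds.

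*Proof of Theorem 4.* By (8) and $0\le H\le2\ln n$ on $Q$,

$$\langle C,\hat x_k\rangle-\tfrac23\varepsilon\le f(\hat x_k)\le f^*\le f(X^*)\le\langle C,X^*\rangle .$$

So the first stopping condition implies (1). By Lemma 1, this condition holds once $\|C\|_\infty\delta(\hat x_k)\le\varepsilon/6$. The Cauchy–Schwarz inequality, the feasibility of $x^*$, and (9) give

$$\delta(\hat x_k)\le\min\left\{\tfrac12\sqrt{2n}\,\|A\hat x_k-b\|_2,\ \|\hat x_k-x^*\|_1\right\}\le\min\left\{\frac{16\sqrt{2n}\,R}{\gamma k^2},\ \frac{4R}{\gamma k}\right\}.$$

With $\gamma=\varepsilon/(3\ln n)$, condition (10) suffices. The operation count follows from the trial count in Theorem 3. $\square$

## 4. Sinkhorn's Algorithm

For completeness, we also prove the bound against which DGK compare APDAGD. The argument is a condensed version of theirs. It compares two iterates, so no dual solution is needed. The removal of the dependence on the smallest marginal is due to Luo et al. (2023).

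Let $r,c>0$, $\gamma>0$ and $D:=\|C\|_\infty/\gamma$. Sinkhorn's algorithm starts from $B_0=e^{-C/\gamma}$ and alternately scales the rows to $r$ and the columns to $c$. Write $B_k^{ij}=\exp(u_k^i+v_k^j-C^{ij}/\gamma)$, and put $d_k:=2\delta(B_k)$ for $k\ge1$.

**Theorem 5.** *For every $\varepsilon'>0$, we have $d_k\le\varepsilon'$ for some $k\le2+4D/\varepsilon'$.*

Theorem 1 of DGK is this statement with the larger quantity $D-\ln\min_{i,j}\{r^i,c^j\}$ in place of $D$.

*Proof of Theorem 5.* Suppose that $k\ge3$ and $d_t>\varepsilon'$ for all $2\le t<k$. We show that $k<2+4D/\varepsilon'$.

A row scaling sets $u^i-\ln r^i=-\ln\sum_je^{v^j-C^{ij}/\gamma}$, and these numbers lie in an interval of length $D$. Columns behave in the same way. Thus, for $2\le t<k$, each of $u_k-u_t$ and $v_k-v_t$ is within $D$ of a constant vector in $\|\cdot\|_\infty$.

For $l\ge1$, the quantity $\langle X^*,\ln B_{l+1}-\ln B_l\rangle$ equals $KL(r\|B_l\mathbf 1)$ or $KL(c\|B_l^T\mathbf 1)$, and the other marginal of $B_l$ is exact. By Pinsker's inequality, it is at least $d_l^2/2$. Put $S_t:=\sum_{l=t}^{k-1}d_l^2$. Telescoping and adding $KL(B_t\|B_k)\ge0$ gives

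$$\tfrac12S_t\le\langle X^*-B_t,\ln B_k-\ln B_t\rangle=\langle r-B_t\mathbf 1,u_k-u_t\rangle+\langle c-B_t^T\mathbf 1,v_k-v_t\rangle\le Dd_t,$$

where the last step uses that both residuals sum to zero. Hence

$$\frac1{S_2}\ge\frac{d_2^2}{S_2^2}\ge\frac1{4D^2},\qquad\frac1{S_{t+1}}-\frac1{S_t}\ge\frac{d_t^2}{S_t^2}\ge\frac1{4D^2}\quad(2\le t\le k-2).$$

It follows that $(k-t)(\varepsilon')^2<S_t\le4D^2/(t-1)$ for $2\le t<k$. Taking $t=\lceil k/2\rceil$ proves the claim. $\square$

To recover Theorem 2 of DGK, take their parameters $\gamma=\varepsilon/(4\ln n)$ and $\varepsilon'=\varepsilon/(8\|C\|_\infty)$, with $\varepsilon\le\|C\|_\infty$. They run Sinkhorn's algorithm to accuracy $\varepsilon'/2$, using positive marginals within $\varepsilon'/4$ of $r$ and $c$ in $\|\cdot\|_1$. By Theorem 5, this takes $O(n^2\|C\|_\infty^2\ln n/\varepsilon^2)$ operations. The output $B$ satisfies $2\delta(B)\le\varepsilon'$ with respect to $r,c$.

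Let $X'$ be obtained by rounding $X^*$ to the marginals of $B$. Since $X'$ and $B$ have equal marginals and $\ln B\le0$,

$$\langle C,B-X'\rangle=\gamma\langle X'-B,\ln B\rangle\le\gamma H(B)\le\varepsilon/2 .$$

Two applications of Lemma 1 now give $\langle C,\mathrm{Round}(B)-X^*\rangle\le\varepsilon/2+2\|C\|_\infty\delta(B)\le\varepsilon$, as required.

## 5. Conclusion

The complexity bound announced by DGK follows, in the stronger form $O(n^2\|C\|_\infty\ln n/\varepsilon)$, from identity (5) and rounding. Their theorem on APDAGD follows, for every $R$, from the fact that its duality gap is never positive. All bounds here count exact arithmetic operations. We have not studied the practical performance of Algorithm 1 or its behavior in finite precision.

## References

Altschuler, J., Weed, J., and Rigollet, P. Near-linear time approximation algorithms for optimal transport via Sinkhorn iteration. *NeurIPS*, 2017. arXiv:1705.09634.

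Blanchet, J., Jambulapati, A., Kent, C., and Sidford, A. Towards optimal running times for optimal transport. arXiv:1810.07717, 2018.

Burns, M. X. and Liang, J. Log-averaged mirror prox for fast, large-scale optimal transport in linear space. arXiv:2511.11359, 2025.

Chakrabarty, D. and Khanna, S. Better and simpler error analysis of the Sinkhorn–Knopp algorithm for matrix scaling. arXiv:1801.02790, 2018.

Chin, S. J. K. and Schiffer, M. Annealed Sinkhorn with momentum: Certified unregularized optimal transport in linear memory. arXiv:2609.33814, 2026.

Cuturi, M. Sinkhorn distances: Lightspeed computation of optimal transport. *NeurIPS*, 2013.

Dvurechensky, P., Gasnikov, A., and Kroshnin, A. Computational optimal transport: Complexity by accelerated gradient descent is better than by Sinkhorn's algorithm. *ICML*, 2018. arXiv:1802.04367.

Guminov, S., Dvurechensky, P., Tupitsa, N., and Gasnikov, A. On a combination of alternating minimization and Nesterov's momentum. *ICML*, 2021.

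Hou, D. and Toh, K.-C. A logarithmic-dual-update Bregman ADMM for optimal transport. arXiv:2610.08087, 2026.

Jambulapati, A., Sidford, A., and Tian, K. A direct $\widetilde O(1/\epsilon)$ iteration parallel algorithm for optimal transport. *NeurIPS*, 2019. arXiv:1906.00618.

Lahn, N., Mulchandani, D., and Raghvendra, S. A graph theoretic additive approximation of optimal transport. *NeurIPS*, 2019.

Li, G., Chen, Y., Huang, Y., Chi, Y., Poor, H. V., and Chen, Y. Fast computation of optimal transport via entropy-regularized extragradient methods. arXiv:2301.13006, 2023.

Lin, T., Ho, N., and Jordan, M. I. On the efficiency of entropic regularized algorithms for optimal transport. *Journal of Machine Learning Research*, 23, 2022. arXiv:1906.01437.

Luo, J., Yang, D., and Wei, K. Improved complexity analysis of the Sinkhorn and Greenkhorn algorithms for optimal transport. arXiv:2305.14939, 2023.

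Ma, S., Xiao, L., and Zhao, R. Bregman Douglas–Rachford splitting method. Preprint, 2025.

Nesterov, Y. Smooth minimization of non-smooth functions. *Mathematical Programming*, 103(1):127–152, 2005a.

Nesterov, Y. Excessive gap technique in nonsmooth convex minimization. *SIAM Journal on Optimization*, 16(1):235–249, 2005b.

Quanrud, K. Approximating optimal transport with linear programs. *Symposium on Simplicity in Algorithms*, 2019.

Tran-Dinh, Q. and Cevher, V. Constrained convex minimization via model-based excessive gap. *NeurIPS*, 2014.

van den Brand, J., Lee, Y. T., Nanongkai, D., Peng, R., Saranurak, T., Sidford, A., Song, Z., and Wang, D. Bipartite matching in nearly-linear time on moderately dense graphs. *FOCS*, 2020. arXiv:2009.01802.

Xie, Y., Wang, X., Wang, R., and Zha, H. A fast proximal point method for computing exact Wasserstein distance. *Uncertainty in Artificial Intelligence*, PMLR 115, 2020.
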